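\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\vpi}{\varpi}
\newcommand{\vep}{\varepsilon}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbX}{\mathbb X}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\fro}{\mathfrak o}
\newcommand{\fronr}{\hat{\fro}^{nr}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Monodromy of universal formal modules]{A short proof of the
surjectivity of monodromy for universal one-dimensional formal modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fro$ be the valuation ring of a non-Archimedean local field, and
let $X$ be the universal deformation of a one-dimensional formal
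$\fro$-module of height $n$. Strauch proved that, over the stratum where
the connected part has height $h<n$, the monodromy group of the \'etale
Tate module of $X$ is $GL_{n-h}(\fro)$. We give a direct proof, uniform
in $h$ and in the characteristic, which needs no moduli of level
structures. The graph of any linear automorphism of the torsion points
of a given level generates a regular local ring. Because this ring is a
domain, it is the graph of a ring automorphism.
\end{abstract}

\maketitle
\tableofcontents

\section{Preliminaries}

Let $\fro$ be the valuation ring of a non-Archimedean local field $F$ of
any characteristic. We write $\vpi$ for a prime element, $\bbF_q$ for
the residue field, and $\fronr$ for the completed maximal unramified
extension of $\fro$, with residue field $\bbF$. Let $\bbX$ be a formal
$\fro$-module over $\bbF$ of dimension one and $F$-height $n$. Its
universal deformation $X$ is defined over
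$R_0=\fronr[[u_1,\ldots,u_{n-1}]]$, cf.\ \cite[Prop.~4.2]{D}. Set
$u_0=\vpi$ and $u_n=1$. We use the customary parameters $u_i$ and
coordinate $T$, for which
\begin{equation}\label{normal}
[\vpi]_X(T)\equiv u_iT^{q^i} \mod (u_0,\ldots,u_{i-1},\,T^{q^i+1})
\qquad (0\le i\le n),
\end{equation}
cf.\ \cite[Prop.~5.7]{HG}. Nothing else from deformation theory will be
needed.

Strauch \cite[Thm.~2.1]{S1} showed that the Galois action on the torsion
points of $X$ is as large as possible at the generic point of each
height stratum of $\Spec(R_0)$. The case $n=1$ belongs to Lubin--Tate
theory \cite{LT}. For $\fro=\bbZ_p$, the stratum of characteristic zero
was treated by Rosen and Zimmermann \cite{RZ}, and the ordinary stratum
for $n=2$ by Igusa \cite{I}. A global approach of Boyer, through the
cohomology of Shimura varieties, is described in \cite[\S1]{S1}. Tian
\cite{T} gave another proof for $\fro=\bbZ_p$ and the ordinary stratum,
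using monodromy over discrete valuation rings and a group-theoretic
criterion for surjectivity. Strauch's theorem is an input to the work of
Lau \cite{L} on $p$-divisible groups of higher dimension, and to that of
B\"ockle and Breuer \cite{BB} on Drinfeld modular varieties.

The proof in \cite{S1} has three stages. The first is Drinfeld's theorem
that deformations with level structure are represented by a regular
local ring, finite and flat over $R_0$; this ring is built by two
inductions \cite[Prop.~4.3]{D}. The second determines its generic Galois
group by a degree computation \cite[Thm.~2.1.2]{S2}. The third passes to
a stratum by finding the decomposition and inertia groups of a prime
above it.

We replace all three by Proposition \ref{graph}. It concerns the ring
generated by the pairs $(v,g(v))$, where $v$ runs through the torsion
points and $g$ is the linear automorphism to be realized. This ring is
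given as a finite extension of the base, so its dimension is known from
the start, and regularity takes one comparison of coefficients.

That comparison, which shows that the $u_i$ vanish when all torsion
points do, is Drinfeld's idea. It occurs in the proof of
\cite[Prop.~4.3]{D}, and again in \cite[Ch.~5]{KM} and \cite[\S4]{S1}.
Deducing irreducibility from regularity is also classical; it underlies
\cite{S1}, and in dimension one it is Eisenstein's criterion. Our
contribution is to apply these ideas to the graph of $g$, where they
produce the required Galois automorphism directly.

\section{Statement of the result}

Fix $h\in\{0,\ldots,n-1\}$, and put
\[
d=n-h,\qquad R=R_0/(u_0,\ldots,u_{h-1}),
\]
so that $R=R_0$ if $h=0$. This is a complete regular local ring of
dimension $d$, with maximal ideal $\mm=(u_h,\ldots,u_{n-1})$ and residue
field $\bbF$. The stratum on which $X[\vpi^\infty]$ has connected part
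of height $h$ is $U_h=\Spec(R[1/u_h])$. Let $K$ be the fraction field of
$R$, let $\Omega$ be an algebraic closure of $K$, and write
$\eta=\Spec(K)$, $\bar\eta=\Spec(\Omega)$. The group
$\pi_1(\eta,\bar\eta)=\Aut(\Omega/K)$ acts $\fro$-linearly, through its
quotient $\pi_1(U_h,\bar\eta)$, on
\[
T_{h,m}=X[\vpi^m]^{\et}_{\eta}(\Omega)
\qquad\text{and}\qquad
T_h=\varprojlim_m T_{h,m}.
\]

\begin{thm}[Strauch]\label{result}
For every $h\in\{0,\ldots,n-1\}$ and every $m\ge1$, the representations
\begin{align*}
\sigma_{h,m}&:\pi_1(\eta,\bar\eta)\longrightarrow
 \Aut_\fro(T_{h,m})\simeq GL_{n-h}(\fro/(\vpi^m)),\\
\sigma_h&:\pi_1(\eta,\bar\eta)\longrightarrow
 \Aut_\fro(T_h)\simeq GL_{n-h}(\fro)
\end{align*}
are surjective.
\end{thm}

\section{Torsion points}

We recall how to describe $T_{h,m}$ as the set of roots of a polynomial.
From now on $X$ is regarded over $R$. By \eqref{normal} for $i=h$ and
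$i=n$, the $m$-fold iterate $[\vpi^m]_X(T)$ has order $q^{mh}$ in $T$,
and its reduction modulo $\mm$ has order $q^{mn}$. Weierstrass
preparation gives
\begin{equation}\label{weierstrass}
[\vpi^m]_X(T)=\vep_m(T)P_m(T),\qquad P_m(T)\equiv T^{q^{mn}} \mod \mm,
\end{equation}
with $\vep_m\in R[[T]]^\times$ and $P_m\in R[T]$ monic. The finite
$\fro$-module scheme $X[\vpi^m]$ is $\Spec(R[T]/(P_m))$. Thus the roots
of $P_m$ in any $R$-algebra $B$ form an $\fro$-module $X[\vpi^m](B)$
with neutral element $0$, and homomorphisms of $R$-algebras induce
$\fro$-linear maps of these modules.

Put $V_m=X[\vpi^m](\Omega)\subset\Omega$. A finite group scheme over $K$
and its \'etale quotient have the same points in the algebraically
closed field $\Omega$. Hence $V_m=T_{h,m}$, compatibly with the actions
of $\fro$ and $\Aut(\Omega/K)$.

Translations identify the local rings of the group scheme
$X[\vpi^m]_\Omega$ with one another. So every root of $P_m$ has the same
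multiplicity as the root $0$, that is,
\begin{equation}\label{roots}
P_m(T)=\prod_{v\in V_m}(T-v)^{q^{mh}} \qquad\text{in }\Omega[T].
\end{equation}
In particular $V_m$ has $q^{md}$ elements, and its $\vpi$-torsion
submodule $V_1$ has $q^d$ elements. It follows that $V_m$ is free of
rank $d$ over $\fro/(\vpi^m)$, and that $T_h$ is free of rank $d$ over
$\fro$ with $T_h/\vpi^mT_h=V_m$.

\section{Proof of the surjectivity}

We use two textbook facts.
\begin{itemize}
\item[(a)] If $R\subset C$ is a finite ring extension, then
$\dim C=\dim R$ and every maximal ideal of $C$ contains $\mm$. If $C$ is
moreover a domain, every non-zero prime of $C$ contains a non-zero
element of $R$ \cite[5.8--5.11]{AM}.
\item[(b)] A regular local ring, i.e.\ a Noetherian local ring $C$ whose
maximal ideal is generated by $\dim C$ elements, is a domain
\cite[11.22, 11.23]{AM}.
\end{itemize}

Fix $m\ge1$, a basis $e_1,\ldots,e_d$ of $V_m$, and
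$g\in\Aut_\fro(V_m)$. Embed $R$ diagonally in the ring
$\Omega\times\Omega$, and put
\[
z(v)=(v,g(v)),\qquad
C=R[\,z(v): v\in V_m\,]\subset\Omega\times\Omega .
\]
Let $p_1,p_2:C\to\Omega$ be the two projections. Both have image
$R[V_m]$.

\begin{prop}\label{graph}
i) The ring $C$ is regular local, and its maximal ideal is
$I=(z(e_1),\ldots,z(e_d))$.

ii) The maps $p_1,p_2:C\to R[V_m]$ are isomorphisms of $R$-algebras.
\end{prop}

\begin{proof}
i) Each $z(v)$ is a root of $P_m$, so $C$ is finite over $R$. By (a) it
is Noetherian of dimension $d$. Every maximal ideal of $C$ contains
$\mm$, hence contains $z(e_i)^{q^{mn}}$ by \eqref{weierstrass}, hence
contains $I$. As $I$ has $d$ generators, it remains to show that the
non-zero ring $C/I$ is a field.

The map $z:V_m\to X[\vpi^m](C)$ is $\fro$-linear, since its composite
with the $\fro$-linear injection
$(p_1,p_2):X[\vpi^m](C)\to V_m\times V_m$ is $(\mathrm{id},g)$. The
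induced linear map $V_m\to X[\vpi^m](C/I)$ kills a basis. Therefore
\begin{equation}\label{inI}
z(v)\in I\qquad\text{for all } v\in V_m .
\end{equation}
Next, we have
\[
P_1(T)=\prod_{v\in V_1}(T-z(v))^{q^h}\qquad\text{in } C[T].
\]
Indeed, $g$ permutes $V_1$, so each projection turns this identity into
\eqref{roots} for $P_1$. By \eqref{inI}, all coefficients of $P_1$ in
degrees below $q^n$ lie in $I\cap R$. The same is then true of
$[\vpi]_X=\vep_1P_1$. Reading off the coefficients of
$T^{q^h},\ldots,T^{q^{n-1}}$ from \eqref{normal}, we find in turn that
$u_h,\ldots,u_{n-1}\in I$. So $I$ contains $\mm$ as well as all the
algebra generators $z(v)$, and $C/I=R/\mm=\bbF$.

ii) By i) and (b), $C$ is a domain. The kernel of $p_j$ is a prime ideal
whose intersection with $R$ is zero. By (a) it is the zero ideal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{result}]
By the proposition, $p_2\circ p_1^{-1}$ is an $R$-algebra automorphism
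of $R[V_m]$, and it sends each $v\in V_m$ to $g(v)$. It extends to a
$K$-automorphism of the fraction field $K(V_m)$, and then of its
algebraic closure $\Omega$. Thus $g$ lies in the image of
$\sigma_{h,m}$. Since $g$ and $m$ were arbitrary, all $\sigma_{h,m}$ are
surjective. The image of $\sigma_h$ is therefore dense in
$\Aut_\fro(T_h)$. It is also compact, so it is the whole group.
\end{proof}

\begin{rem}
For $g=\mathrm{id}$ the proposition says that $R[V_m]$ is regular, with
any basis of $V_m$ as a regular system of parameters. In \cite{S1} this
fact comes from Drinfeld's theorem.

The argument makes no use of $\bbF$ being algebraically closed. It
applies to any one-dimensional formal $\fro$-module over a complete
regular local $\fro$-algebra, provided that \eqref{normal} holds with
$u_i=0$ for $i<h$, with $u_h,\ldots,u_{n-1}$ a regular system of
parameters, and with $u_n$ a unit.
\end{rem}

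\end{document}
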